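\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\op}[1]{\mathsf{#1}}
\newcommand{\Nat}{\op{Nat}}
\newcommand{\N}{\op{N}}
\newcommand{\Str}{\op{Str}}
\newcommand{\T}{\op{T}}
\newcommand{\leaf}{\op{leaf}}
\newcommand{\node}{\op{node}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TI}[1]{\Pi^1_{#1}\text{-}\mathsf{TI}_0}
\newcommand{\svo}{\vartheta\Omega^\omega}

\title{The computational strength of regular proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

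\begin{document}
\maketitle

\begin{abstract}
A regular proof is a possibly infinite derivation which is presented by a finite graph and satisfies a trace condition.
When its rules are those of sums, products, inductive and coinductive types, together with cut, it is a first-order program.
We determine exactly which functions on the natural numbers these programs compute.
With one hypothesis per sequent, which is the calculus of Fortier and Santocanale, they are the multiply recursive functions.
This characterises the numerical functions definable from finite products, finite coproducts, initial algebras and final coalgebras.
With arbitrary contexts, they are the functions definable by descent below the small Veblen ordinal.
Finally, explicit recursion and corecursion with parameters, over the same types, give exactly the functions definable by descent below $\varphi_\omega(0)$.
Hence, in the absence of function types, regular proofs are strictly stronger than explicit induction and coinduction, however these are nested.
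\end{abstract}

\section{Introduction}\label{sect:intro}

Inductive and coinductive types are the usual means of describing finite and infinite data, and there are two established ways of defining functions on them.
The first relies on explicit schemes, fold and unfold.
The second only unrolls the definition of a type, but lets derivations contain cycles.
Such derivations have finitely many different subderivations and are called \emph{regular}, or circular.

Dagnino \cite{Dag21} develops regular reasoning for arbitrary inference systems, and characterises the judgements that have a regular derivation.
He proposes to continue by enhancing regular reasoning with up-to techniques, and by using it to model programming languages.
Both directions lead from the question of what regular derivations \emph{prove} to the question of what they \emph{compute}.

For instance, without cut, a regular derivation of a stream of numbers from no input can only produce an eventually periodic stream.
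The picture changes once we reason up to composition, that is, once cut is allowed.
Writing $S$ for the type of streams, consider the following derivation, where the two sequents marked $\dagger$ are identified:
\[
\dfrac{\dfrac{\overset{\text{identity}}{\Nat\vdash\Nat}\qquad
 \dfrac{\overset{\text{successor}}{\Nat\vdash\Nat}\qquad \Nat\vdash S\ ^\dagger}{\Nat\vdash S}}
 {\Nat\vdash\Nat\times S}}{\Nat\vdash S\ ^\dagger}
\]
It is regular, but it maps $n$ to the stream $n:n+1:n+2:\ldots$, which is not.
How far can one go in this way?

The question is as old as the calculus.
Santocanale \cite{San02a}, and Fortier and Santocanale \cite{FS13}, introduced these proofs in order to study what can be computed by products, coproducts, initial algebras and final coalgebras.
All primitive recursive functions can \cite{Bur86,PR89}, and so can the trees generated by higher-order pushdown automata \cite{For14}, but to our knowledge no characterisation was known.
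If function types are added, the answer is due to Curzi and Das \cite{CD25}: regular proofs and explicit schemes both give the provably total functions of $\Pi^1_2\text{-}\mathsf{CA}_0$.

We answer the question for the calculi without function types. Our results are the following.
\begin{itemize}
\item Regular proofs with \emph{one hypothesis} compute exactly the multiply recursive functions, whose ordinal is $\omega^{\omega^\omega}$.
Thus the four categorical operations define Ackermann's function with no use of distributivity or parameters, and yet remain well within Peano arithmetic.
\item Explicit fold and unfold \emph{with parameters} compute exactly the functions defined by descent below the Veblen ordinal $\varphi_\omega(0)$.
\item Regular proofs \emph{with contexts} compute exactly the functions defined by descent below the small Veblen ordinal $\svo$, which is the ordinal of Kruskal's tree theorem.
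\end{itemize}
So cycles add no numerical functions to the explicit schemes when there is one hypothesis, nor when there are function types, but they do in the first-order setting that lies between the two.

Section~\ref{sect:proofs} defines regular proofs and their meaning, and Section~\ref{sect:main} states the main theorem.
Its three parts are proved in Sections~\ref{sect:unary}, \ref{sect:explicit} and~\ref{sect:contexts}.
Section~\ref{sect:related} discusses related work and Section~\ref{sect:conclu} concludes.

\subsubsection*{Notations}
We write $\varepsilon$ for the empty word and $uv$ for the concatenation of words or paths.
If $x$ is a partial function on binary words, $x|w$ is the function $u\mapsto x(wu)$.
The natural sum of ordinals is denoted by $\oplus$, and $f^n$ is the $n$-th iterate of $f$.

\section{Types and regular proofs}\label{sect:proofs}

In this section we recall the calculus and give its semantics in a form that can later be formalised.

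\subsubsection*{Types and values}
Types are given, up to renaming of bound variables, by
\[ A,B ::= X \mid 0 \mid 1 \mid A+B \mid A\times B \mid \mu X.A \mid \nu X.A .\]
They are closed, except that $F$ and $G$ may contain one free variable $X$; then $F[D]$ is the result of substituting $D$ for $X$. We let $\sigma$ range over $\mu,\nu$.
The types $A_0+A_1$ and $A_0\times A_1$ have a \emph{move} labelled $b$ to $A_b$, for $b\in\{0,1\}$, and a fixed point type has a move labelled $0$ to its unfolding. There are no other moves.

We use two standard facts (see, e.g., \cite{Dou17}), which hold also in the presence of a free variable.
Only finitely many types are reachable from a given one.
Moreover, every infinite sequence of moves has a unique \emph{dominant} type, namely one that occurs infinitely often and is a subterm of all but finitely many types in the sequence, and it is a fixed point type.

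A \emph{table} is a partial function $x$ from $\{0,1\}^\star$ to $\{0,1\}$.
A \emph{play} of $x$ at $A$ is a finite or infinite word labelling a sequence of moves from $A$ such that, for each of its prefixes $wb$, the bit $x(w)$ is defined, and is equal to $b$ if $w$ reaches a sum.
A \emph{fault} of $x$ at $A$ is
\begin{itemize}
\item a finite play $w$ that reaches $0$, or such that $x(w)$ is undefined, or
\item an infinite play whose dominant type is a $\mu$-type.
\end{itemize}
If $x$ has no fault, let $x^\circ$ agree with $x$ on the plays that reach a sum, and be $0$ elsewhere.
It has the same plays as $x$ and is uniformly computable from $x$.
A \emph{value} of type $A$ is a faultless table with $x=x^\circ$, and $\sem A$ is the set of values.

Removing the first move gives bijections
\[ \sem{A+B}\cong\sem A+\sem B,\qquad \sem{A\times B}\cong\sem A\times\sem B,\qquad \sem{\sigma X.F}\cong\sem{F[\sigma X.F]} ,\]
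while $\sem 0$ is empty and $\sem 1$ is a singleton.
A \emph{hole} of a value $y$ of type $F[D]$ is a play of $y$ at $F$ that reaches $X$.
For $h\colon\sem D\to\sem{D'}$, the map $F(h)\colon\sem{F[D]}\to\sem{F[D']}$ replaces $y|w$ by $h(y|w)$ at every hole $w$.
Values are winning strategies in a parity game, and Santocanale \cite{San02b} proved that this is the usual set-theoretic semantics: $\sem{\mu X.F}$ is an initial algebra and $\sem{\nu X.F}$ is a final coalgebra.

We set $\N D=\mu X.\,D+X$, $\Nat=\N1$ and $\Str(D)=\nu X.\,D\times X$.
Their sets of values are identified with $\mathbb N\times\sem D$, $\mathbb N$ and $\sem D^{\mathbb N}$, respectively.

\subsubsection*{Regular proofs}
Judgements are sequents $\Gamma\vdash B$, where $\Gamma$ is a list of types, called hypotheses.
The rules are in Figure~\ref{fig:rules}. In (str), $r$ is any function from $\{1,\dots,m\}$ to $\{1,\dots,n\}$, so this rule covers exchange, weakening and contraction.
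The identity axiom is derivable (Lemma~\ref{lem:simulate}).

\begin{figure}[ht]
\[
\frac{A_{r(1)},\dots,A_{r(m)}\vdash B}{A_1,\dots,A_n\vdash B}\,(\text{str})\qquad
\frac{\Gamma\vdash A\quad \Delta,A\vdash B}{\Delta,\Gamma\vdash B}\,(\text{cut})\qquad
\frac{}{\Gamma,0\vdash B}\,(0L)\qquad
\frac{}{\Gamma\vdash 1}\,(1R)
\]
\[
\frac{\Gamma,A_0\vdash B\quad\Gamma,A_1\vdash B}{\Gamma,A_0+A_1\vdash B}\,(+L)\qquad
\frac{\Gamma,A_i\vdash B}{\Gamma,A_0\times A_1\vdash B}\,(\times L_i)\qquad
\frac{\Gamma,F[\sigma X.F]\vdash B}{\Gamma,\sigma X.F\vdash B}\,(\sigma L)
\]
\[
\frac{\Gamma\vdash B_i}{\Gamma\vdash B_0+B_1}\,(+R_i)\qquad
\frac{\Gamma\vdash B_0\quad\Gamma\vdash B_1}{\Gamma\vdash B_0\times B_1}\,(\times R)\qquad
\frac{\Gamma\vdash F[\sigma X.F]}{\Gamma\vdash\sigma X.F}\,(\sigma R)
\]
\caption{The inference rules.}\label{fig:rules}
\end{figure}

A \emph{regular derivation} is a finite rooted graph in which every node carries a rule instance and has, for each premise, an edge to a node with that conclusion.
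A \emph{left trace} follows a hypothesis along a path, from conclusions to premises. The hypothesis $A$ in the right premise of a cut continues no earlier hypothesis.
A \emph{right trace} follows the type on the right, and cannot continue into the left premise of a cut.
At each step a trace either keeps its type or makes a move.
It is \emph{progressing} if it makes infinitely many moves and their dominant type is a $\mu$-type, for a left trace, or a $\nu$-type, for a right trace.

\begin{defi}
A \emph{regular proof} is a regular derivation in which every infinite path has a tail with a progressing trace.
It is \emph{unary} if all its sequents have exactly one hypothesis.
\end{defi}

Unary proofs are those of \cite{FS13}, written with binders rather than with systems of equations.
Through the bijections above, each rule is an operation on functions: (str) rearranges arguments, (cut) is composition, $(+L)$ is case analysis, and so on.
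A \emph{solution} assigns to each node with conclusion $A_1,\dots,A_n\vdash B$ a function $\sem{A_1}\times\dots\times\sem{A_n}\to\sem B$, obtained from the functions of its premises by the operation of its rule.

\begin{prop}\label{prop:solution}
Every regular proof has exactly one solution.
\end{prop}

The proof then \emph{denotes} the function at its root.
To construct the solution, we use the recursion theorem to define, for each node $v$, a Turing functional $\Phi_v$ from tuples of total tables to tables.
Below, $v'$ is the premise of $v$, or its $b$-th premise in the cases $(+L)$ and $(\times R)$.
\begin{itemize}
\item For $(0L)$ and $(1R)$, $\Phi_v(\vec x)$ is constantly $0$.
\item For (str), $\Phi_v(\vec x)=\Phi_{v'}(x_{r(1)},\dots,x_{r(m)})$.
\item For the other left rules, $\Phi_v(\vec x,x)=\Phi_{v'}(\vec x,x|b)$, where $b$ is $x(\varepsilon)$ for $(+L)$, $i$ for $(\times L_i)$ and $0$ for $(\sigma L)$.
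\item For the other right rules, $\Phi_v(\vec x)|b=\Phi_{v'}(\vec x)$, and $\Phi_v(\vec x)(\varepsilon)$ is $i$ for $(+R_i)$ and $0$ otherwise.
\item For (cut) with premises $v_0,v_1$, $\Phi_v(\vec y,\vec x)=\Phi_{v_1}(\vec y,\Phi_{v_0}(\vec x)^\circ)$.
\end{itemize}
A \emph{counterexample} at $v$ consists of values $\vec x$ for the hypotheses of $v$ and a fault $\pi$ of $\Phi_v(\vec x)$.

\begin{lem}\label{lem:step}
Every counterexample at $v$ has a \emph{successor}, that is, a counterexample at a premise of $v$ with the following properties.
Where a trace keeps its type, its value or fault is unchanged.
Where a left trace makes a move $b$, its value $x$ has $b$ as a play and becomes $x|b$.
Where the right trace makes a move $b$, the fault has the form $b\pi'$ and becomes $\pi'$.
\end{lem}
\begin{proof}
There is no counterexample at $(0L)$ or $(1R)$.
For (str) and left rules we follow the equation defining $\Phi_v$ and keep the fault.
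For a right rule, $\Phi_v(\vec x)(\varepsilon)$ is defined and the type is not $0$. So the fault is some $b\pi'$, and $\pi'$ is a fault of $\Phi_{v'}(\vec x)$.
For (cut), if $\Phi_{v_0}(\vec x)$ has a fault we go left with it.
Otherwise $\Phi_{v_0}(\vec x)^\circ$ is a value, and we go right with the old fault.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:solution}]
From a counterexample, Lemma~\ref{lem:step} produces an infinite path on which left traces follow plays of values and right traces follow faults.
No such trace is progressing.
Hence there is no counterexample, and the functions $\vec x\mapsto\Phi_v(\vec x)^\circ$ form a solution.

For uniqueness, suppose that at some node and on some values two solutions give results that differ at a word $w$.
We build a path in the same way, with $w$ in place of the fault, going left at a cut exactly when the two solutions give different results there.
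Left traces follow plays of values and right traces make finitely many moves, which is again impossible.
\end{proof}

\subsubsection*{Explicit schemes}
\begin{defi}
$\E_0$ is the least class of functions between the sets $\sem A$ that contains identities, projections, injections, the maps $0\to A$ and $A\to1$, and the bijections $\op{in}\colon F[\mu X.F]\to\mu X.F$ and $\op{out}\colon\nu X.F\to F[\nu X.F]$, and is closed under composition, pairing $\langle f,g\rangle$, copairing $[f,g]$ and the following schemes:
\begin{itemize}
\item from $f\colon F[C]\to C$, form the unique $h=\op{fold}\,f\colon \mu X.F\to C$ with $h\circ\op{in}=f\circ F(h)$;
\item from $g\colon C\to F[C]$, form the unique $h=\op{unfold}\,g\colon C\to\nu X.F$ with $\op{out}\circ h=F(h)\circ g$.
\end{itemize}
The class $\E$ has in addition the distributivity maps $P\times(A+B)\to P\times A+P\times B$, and both schemes \emph{with parameters}: from $f\colon P\times F[C]\to C$ form $(p,x)\mapsto(\op{fold}\,f(p,-))(x)$, and likewise for $\op{unfold}$.
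\end{defi}

Thus $\E_0$ consists of the set-theoretic images of the arrows of the free $\mu$-bicomplete category \cite{San02b}, while $\E$ is the language of strong datatypes \cite{CS92}. The next lemma is standard \cite{FS13,CD25}.

\begin{lem}\label{lem:simulate}
Every function in $\E$ is denoted by a regular proof, and every function in $\E_0$ by a unary one.
\end{lem}
\begin{proof}
The \emph{copy derivation} of $F[D]\vdash F[D']$ has a node $G[D]\vdash G[D']$ for each $G$ reachable from $F$.
It makes each move on both sides, on the left first for sums and on the right first for products, and leaves the node for $X$ open.
On an infinite path the dominant types are $G[D]$ and $G[D']$ for a single fixed point type $G$, so one of the two traces is progressing.
For closed $F$ we get the identity, and then all cases except the two schemes are immediate.

For $\op{fold}\,f$, with $M=\mu X.F$, we apply $(\mu L)$ to $M\vdash C$, cut the copy derivation of $F[M]\vdash F[C]$ against $f$, and identify the open node with the root.
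A path that returns to the root infinitely often has a left trace with dominant type $M$.
The maps $G(\op{fold}\,f)$ yield a solution, hence the solution.
The case of $\op{unfold}$ is dual, and a parameter is carried along as a further hypothesis.
\end{proof}

\section{Descent recursion and the main theorem}\label{sect:main}

We measure functions by ordinals, following \cite{FSh95}, and identify ordinals with their usual primitive recursive notations.

\begin{defi}
Let $\lambda$ be a limit ordinal. A function $f\colon\mathbb N\to\mathbb N$ is in $\Rec(\lambda)$ if there are $\alpha<\lambda$ and primitive recursive $g\colon\mathbb N^2\to\mathbb N$ and $o\colon\mathbb N^2\to\alpha$ such that $f(n)=g(n,\ell_o(n))$, where $\ell_o(n)$ is the least $i$ with $o(n,i+1)\ge o(n,i)$.
\end{defi}

Below $\omega^{\omega^\omega}$ we use Cantor normal forms.
Below $\varphi_\omega(0)=\sup_k\varphi_k(0)$ we use Veblen normal forms, where $\varphi_0(a)=\omega^a$ and $\varphi_{k+1}$ enumerates the fixed points of $\varphi_k$.

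For the small Veblen ordinal $\svo$ we use \emph{lexicographic path orders}.
Given a finite signature, linearly ordered by $\prec$, this is the well-order on closed terms in which $r=g(\vec r)$ is below $s=f(\vec s)$ iff
\begin{itemize}
\item $r\le s_i$ for some $i$, or
\item $r_j<s$ for all $j$, and either $g\prec f$, or $g=f$ and $\vec r$ is lexicographically below $\vec s$.
\end{itemize}
Every proper initial segment of the notations for $\svo$ embeds primitive recursively in such an order, by writing ordinals with $0$, $+$ and a fixed point free Veblen function of finite arity \cite{DO88,MW03}.

The fast-growing functions are $F_0(n)=n+1$, $F_{\alpha+1}(n)=F_\alpha^{n+1}(n)$ and, when $\alpha$ is a multiple of $\omega^{k+1}$, $F_{\alpha+\omega^{k+1}}(n)=F_{\alpha+\omega^k\cdot n}(n)$.
The theory $\TI{k}$ is $\mathsf{ACA}_0$ with transfinite induction for $\Pi^1_k$ formulas along all countable well-orders \cite{Sim09}.
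We rely on the following classical results.

\begin{fact}\label{fact}\leavevmode
\begin{enumerate}
\item $\Rec(\omega^{\omega^\omega})$ is P\'eter's class of multiply recursive functions. Each of them has the form $g(n,F_{\omega^k}(n+c))$, for some $k,c\in\mathbb N$ and primitive recursive $g$ \cite{Tai61,Ros84,FW98}.
\item The provably total computable functions of $\TI1$, which is equivalent to $\Sigma^1_1\text{-}\mathsf{DC}_0$, are those in $\Rec(\varphi_\omega(0))$ \cite{Sim82,Can86}.
\item The provably total computable functions of $\TI2$ are those in $\Rec(\svo)$ \cite{RW93}. This theory contains $\mathsf{ATR}_0$, so it proves that countable well-orders are comparable \cite{Sim82,Sim09}.
\item The three classes are strictly increasing \cite{FW98}.
\end{enumerate}
\end{fact}
For the passage from the cited ordinal analyses to provably total functions, see \cite{FSh95,Rat99}.
We can now state our result.

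\begin{thm}\label{thm:main}
Let $f\colon\mathbb N\to\mathbb N$.
\begin{enumerate}
\item\label{main:1} $f$ is denoted by a unary regular proof of $\Nat\vdash\Nat$ iff $f\in\E_0$ iff $f$ is multiply recursive.
\item\label{main:2} $f\in\E$ iff $f\in\Rec(\varphi_\omega(0))$.
\item\label{main:3} $f$ is denoted by a regular proof of $\Nat\vdash\Nat$ iff $f\in\Rec(\svo)$.
\end{enumerate}
\end{thm}

\section{Regular proofs with one hypothesis}\label{sect:unary}

In this section we prove Theorem~\ref{thm:main}(\ref{main:1}).
By Lemma~\ref{lem:simulate}, it suffices to show that multiply recursive functions are in $\E_0$, and that unary proofs denote multiply recursive functions.

\subsection{Defining the multiply recursive functions}

Without distributivity we cannot inspect one component of a product and keep the other.
We therefore store a number next to a value of type $D$ in the type $\N D$.
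The class $\E_0$ contains $\op{zero}\colon x\mapsto(0,x)$ and $\op{succ}\colon(n,x)\mapsto(n+1,x)$.
If it contains $a$ and $b$, it also contains
\[ \op{fold}[a,b]\colon(n,x)\mapsto b^n(a(x)) \qquad\text{and}\qquad \N a=\op{fold}[\op{zero}\circ a,\op{succ}]\colon(n,x)\mapsto(n,a(x)). \]
The first step goes back to \cite{Bur86,PR89}.

\begin{lem}\label{lem:pr}
For every primitive recursive $g\colon\mathbb N^k\to\mathbb N^m$ and every type $D$, the map $(\vec n,x)\mapsto(g(\vec n),x)$ from $\N^kD$ to $\N^mD$ is in $\E_0$.
\end{lem}
\begin{proof}
We view the numbers as registers.
The maps $\op{zero}$, $\op{succ}$ and $\op{fold}[\op{id},\op{id}]$ create, increment and delete the first register.
The map $\op{copy}=\op{fold}[\op{zero}\circ\op{zero},\op{succ}\circ\N\op{succ}]$ duplicates it, and $\op{fold}[\N\op{zero},\N\op{succ}]$ exchanges the first two registers.
Applying $\N$ moves these operations to any position.
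To repeat a program $b$ as many times as a register prescribes, we copy that register to the front and apply $\op{fold}[\op{id},b]$.
So we have all loop programs, which compute all primitive recursive functions \cite{MR67}.
\end{proof}

To go further we have to treat functions as data.
A stream does not suffice, because it is lost after one query.
Instead, we use objects that answer a query and then hand back an object that can be queried again.

\begin{defi}
A map $c\colon\N D\to\N D$ \emph{computes} $f\colon\mathbb N\to\mathbb N$ \emph{on} $U\subseteq\sem D$ if $c(n,x)\in\{f(n)\}\times U$ for all $n\in\mathbb N$ and $x\in U$.
An operator $J\colon\mathbb N^{\mathbb N}\to\mathbb N^{\mathbb N}$ is \emph{realisable} if for every $D$ and every $c\colon\N D\to\N D$ in $\E_0$ there is $c^J\colon\N D\to\N D$ in $\E_0$ such that, for all $f$ and $U$, if $c$ computes $f$ on $U$ then $c^J$ computes $J(f)$ on $U$.
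\end{defi}

\begin{lem}\label{lem:diag}
If $J$ is realisable, then so is the operator $J'$ given by $J'(f)(n)=J^n(f)(n)$.
\end{lem}
\begin{proof}
Fix $D$ and $c$, and let $Z=\nu Y.\,D\times\Str(\N Y)$.
A value of $Z$ can be closed, giving a value of $D$, or be asked a number, giving an answer and a new value of $Z$:
\[ \op{close}=\pi_0\circ\op{out}\colon Z\to D,\qquad
\op{ask}=\op{head}\circ\op{fold}[\op{id},\op{tail}]\circ\N(\pi_1\circ\op{out})\colon\N Z\to\N Z .\]
Take maps $e\colon C\to D$ and $d\colon\N C\to\N C$ in $\E_0$.
Then $\hat d=\op{unfold}\langle d,\op{succ}\rangle\circ\op{zero}$ sends $x$ to the stream $(d(n,x))_n$.
The map $h=\op{serve}(e,d)=\op{unfold}\langle e,\hat d\rangle\colon C\to Z$ is in $\E_0$ and satisfies
\[ \op{close}\circ h=e,\qquad \op{ask}\circ\N h=\N h\circ d. \tag{$*$}\]
We define
\begin{gather*}
\op{start}=\op{serve}(\op{id},c)\colon D\to Z,\qquad \op{lift}=\op{serve}(\op{close},\op{ask}^J)\colon Z\to Z,\\
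c^{J'}=\N\op{close}\circ\op{ask}\circ\N(\op{fold}[\op{start},\op{lift}])\circ\op{copy}.
\end{gather*}
Hence $c^{J'}(n,x)=\N\op{close}(\op{ask}(n,\op{lift}^n(\op{start}(x))))$.

Suppose that $c$ computes $f$ on $U$.
For $g\colon\mathbb N\to\mathbb N$, let $V(g)$ be the union of all $V\subseteq\sem Z$ such that $\op{close}(V)\subseteq U$ and $\op{ask}$ computes $g$ on $V$. The set $V(g)$ has these two properties itself.
By $(*)$, if $d$ computes $g$ on $W$ and $e(W)\subseteq U$, then $\op{serve}(e,d)$ maps $W$ into $V(g)$.
So $\op{start}$ maps $U$ into $V(f)$, and $\op{lift}$ maps $V(g)$ into $V(J(g))$ for every $g$.
For $x\in U$ we obtain $\op{lift}^n(\op{start}(x))\in V(J^n(f))$, and therefore $c^{J'}(n,x)\in\{J^n(f)(n)\}\times U$.
\end{proof}

\begin{prop}\label{prop:unary-lower}
Every multiply recursive function is in $\E_0$.
\end{prop}
\begin{proof}
The operator $J_0(f)(n)=f^{n+1}(n)$ is realised by $c\circ\op{fold}[\op{id},c]\circ\op{copy}$.
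By Lemma~\ref{lem:diag}, all the operators $J_{k+1}=J_k'$ are realisable.
By induction on $k$, $J_k(F_\alpha)=F_{\alpha+\omega^k}$ whenever $\alpha$ is a multiple of $\omega^k$.
Since $\op{succ}$ computes $F_0$ on every singleton, the map $(n,x)\mapsto(F_{\omega^k}(n),x)$ on $\N\Nat$ is in $\E_0$.
We conclude by Fact~\ref{fact}(1) and Lemma~\ref{lem:pr}.
\end{proof}

\subsection{Ranked machines}

For the converse, we eliminate cuts lazily and use ordinals to bound how long a computation can go on without progress.
Set $\gamma_n=\omega^{\omega^n}$.

A \emph{machine} is a primitive recursive set of states with the following structure.
Each state $s$ has a sequent $A\vdash B$, taken from a finite set.
It is either a \emph{stop}, or it has a unary instance of a rule other than (cut) with this conclusion, and a successor state for each premise.
All this is primitive recursive in $s$.
In addition, $s$ has a \emph{meaning} $\sem s\colon\sem A\to\sem B$, and meanings satisfy the equations of the rules.
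The only unary instance of (str) repeats its sequent, and we call it \emph{idle}.
So a state that is not a stop is idle, left or right, according to its rule.

Fix a linear order on types in which shorter types come first.
The \emph{left colour} of a finite path is the least fixed point type unfolded on it by $(\sigma L)$, if there is one. The \emph{right colour} is defined in the same way from $(\sigma R)$.
A path is \emph{stalling} if it has at least one step, its left colour is absent or a $\nu$-type, and its right colour is absent or a $\mu$-type.
Note that a concatenation of stalling paths is stalling.

\begin{defi}
A \emph{rank} on a machine is a primitive recursive map $\rho$ from its finite paths to some $\gamma_n$ such that $\rho(uv)<\rho(u)$ whenever $v$ is stalling.
\end{defi}

Paths may start at any state and may have no steps.
A \emph{factorisation} of a path is a way of writing it as $u_0v_1\cdots v_m$, with $m\ge0$ and all $v_j$ stalling.
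To obtain a rank it is enough to assign ordinals below some $\gamma_n$ to factorisations, primitive recursively, so that appending a stalling factor decreases the ordinal.
Indeed, we can then let $\rho(u)$ be the minimum over the finitely many factorisations of $u$.

We need an effective form of the bound of de Jongh and Parikh for products \cite{dJP77}.
A sequence of $k$-tuples of ordinals is \emph{bad} if no tuple is componentwise below or equal to a later one.

\begin{lem}\label{lem:dickson}
For each $n$ there is a primitive recursive map which sends every $k\geq 1$ and every finite bad sequence in $\gamma_n^k$ to an ordinal below $\gamma_{n+1}$, and which decreases when the sequence is extended.
\end{lem}
\begin{proof}
A \emph{block} of exponent $e$ is an interval $[a,a+\omega^e)$.
A \emph{box} is a product of $k$ blocks, and if their exponents are $e_1,\dots,e_k$ its weight is $\omega^{e_1\oplus\dots\oplus e_k}$.
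We keep a finite list of boxes covering all the tuples that can extend the sequence, and return the natural sum of their weights.
Initially the only box is $\gamma_n^k$, with weight $\omega^{\omega^n\cdot k}<\gamma_{n+1}$.

A new tuple $x$ lies in some box $I_1\times\dots\times I_k$ of the list, and we take the first such box.
Any later tuple $y$ has $y_i<x_i$ for some $i$.
If $I_i=[a,a+\omega^e)$ and $x_i=a+d$, the Cantor normal form of $d$ splits $[a,x_i)$ into finitely many blocks of exponent less than $e$.
We replace the box by all the boxes obtained by substituting one of these blocks for one $I_i$.
The list is still a cover. The new weights are finitely many smaller powers of $\omega$, so the natural sum decreases.
\end{proof}

Given a machine $\MM$, the machine $\MM^+$ is a form of the cut eliminator of \cite{FS13}.
Its states are \emph{pipelines} $(s_1,\dots,s_k)$, with $k\ge1$, where $s_i$ has sequent $A_{i-1}\vdash A_i$.
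Such a pipeline has sequent $A_0\vdash A_k$ and meaning $\sem{s_k}\circ\dots\circ\sem{s_1}$.
It is a stop if one of its components is. Otherwise it follows the first applicable clause below.
\begin{enumerate}
\item If some component is idle, the first such component advances, and the pipeline is idle.
\item If $s_1$ is left, the pipeline applies the rule of $s_1$, and $s_1$ advances.
\item If $s_k$ is right, the pipeline applies the rule of $s_k$, and $s_k$ advances.
\item Otherwise there is a first $i$ such that $s_i$ is right and $s_{i+1}$ is left.
Both act on $A_i$, which is therefore neither $0$ nor $1$.
Both advance along the same move of $A_i$, chosen by $s_i$ for a sum and by $s_{i+1}$ for a product, and the pipeline is idle.
\end{enumerate}
In each case the equation of the rule holds for the composite meanings.

\begin{lem}\label{lem:pipeline}
If $\MM$ has a rank, then so has $\MM^+$.
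\end{lem}
\begin{proof}
The length $k$ of a pipeline is constant along a path $v$, so $v$ projects to paths $v^1,\dots,v^k$ of $\MM$.
There are colours $c_0,\dots,c_k$, possibly absent, such that $v^i$ has left colour $c_{i-1}$ and right colour $c_i$, while $v$ has colours $c_0$ and $c_k$.

We claim that, if $v$ is stalling, so is some $v^i$.
If some $c_i$ is a $\mu$-type, take the least such $i$. Then $i\ge1$ and $v^i$ is stalling.
If some $c_i$ is a $\nu$-type, take the greatest such $i$. Then $i<k$ and $v^{i+1}$ is stalling.
If all colours are absent, any projection with at least one step is stalling.

Let $\rho$ be the rank of $\MM$ and put $r(u)=(\rho(u^1),\dots,\rho(u^k))$.
By the claim, $r(u)\not\le r(uv)$ whenever $v$ is stalling.
Hence, for each factorisation, the sequence $r(u_0),r(u_0v_1),\dots,r(u_0v_1\cdots v_m)$ is bad.
Lemma~\ref{lem:dickson} provides the required ordinals.
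\end{proof}

\subsection{Ranking a unary proof}

A cut on a cycle makes pipelines grow.
The point of the next proof is that, while a computation stalls, growth is confined to boundedly many factors.

\begin{prop}\label{prop:machine}
For every unary proof there is a ranked machine without stops in which every node is represented, that is, has the same sequent and function as some state.
\end{prop}
\begin{proof}
We add the strongly connected components of the proof one at a time, starting from the empty machine.
Let $K$ be a component, and let $\MM$ be a ranked machine without stops that represents the nodes treated so far, including all successors of $K$ outside $K$.

If $K$ has internal edges, consider a cycle through all of them, repeated forever. It has a progressing trace.
In a unary proof a left trace cannot enter the right premise of a cut, and a right trace cannot enter the left premise.
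Hence either all cuts in $K$ have their right premise outside $K$, or all have their left premise outside $K$.
This also holds if there is no internal edge.
We treat the first case, the second being its mirror image.
We will use the following consequence of the trace condition: if the repetition of a cycle has a progressing left (right) trace, its dominant type is the left (right) colour of the cycle.

Let $\KK$ be $\MM$ together with the nodes of $K$, where cut nodes become stops and edges leaving $K$ lead to the representing states.
No cycle of $\KK$ within $K$ is stalling, so a factorisation of a path within $K$ has $m<|K|$ stalling factors.
Let the rank of $\MM$ be bounded by $\gamma$.
We give such a factorisation the ordinal $\gamma+(|K|-m)$, and give any other factorisation the rank of the part of its path that lies in $\MM$.
Thus $\KK$ has a rank. By Lemma~\ref{lem:pipeline}, $\KK^+$ has a rank $\rho$, bounded by some $\gamma'$.

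The new machine consists of the pipelines of $\KK^+$ in which all components but the first are in $\MM$.
Its steps are those of $\KK^+$, except that a pipeline $(v,\vec s)$, where $v$ is a cut node of $K$, is no longer a stop.
It takes an idle step, which we call a \emph{split}, to $(v_0,v_1,\vec s)$, where $v_0$ and $v_1$ represent the premises of $v$.
Here $v_1$ is in $\MM$ by our assumption, and the meaning is preserved.
This machine has no stops, and it represents nodes by pipelines of length one.

We claim that at most $|K|$ stalling factors of a factorisation contain a split.
Such a factor starts with its first component in $K$, because a first component that has left $K$ never returns.
If there were more than $|K|$ of them, two would start with the same node.
Between these two starting points, the first component goes round a cycle of the proof that enters the left premise of a cut.
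The repetition of this cycle has no infinite right trace, so it has a progressing left trace, and the left colour of the cycle is a $\mu$-type.
But the left rules of the first component are exactly those of the pipeline, and the path between the two points is stalling. This is a contradiction.

Given a factorisation, let $e$ be the number of its stalling factors that contain a split.
Let $u'$ be the part of the whole path after its last split, or the whole path if there is none. It is a path of $\KK^+$.
We assign the ordinal
\[ \gamma'\cdot(|K|-e)+\rho(u'). \]
Appending a stalling factor with a split increases $e$, and appending one without a split decreases $\rho(u')$.
So the new machine has a rank.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{main:1})]
By Proposition~\ref{prop:unary-lower} and Lemma~\ref{lem:simulate}, it remains to show that a function $f$ denoted by a unary proof is multiply recursive.
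Take the machine of Proposition~\ref{prop:machine}, with rank $\rho$ bounded by $\gamma<\omega^{\omega^\omega}$.

On input $n$, we start from the state representing the root, choose the premises of $(+L)$ according to the numeral $n$, and halt when the type on the right is $1$.
Only the types $\Nat$, $1+\Nat$ and $1$ occur, so this determines a path, primitive recursively in $n$ and the number of steps.
The rule $(\mu L)$ is applied at most $n+1$ times, and every other single step is stalling.
Therefore, if $u$ is the path so far and $e$ counts its $(\mu L)$ steps, the ordinal $\gamma\cdot(n+1-e)+\rho(u)<\gamma\cdot\omega$ decreases at every step.
We keep it constant after halting, so that the length of the run has the form $\ell_o(n)$.
Since meanings satisfy the equations of the rules, $f(n)$ is the number of $(+R_1)$ steps in the run.
Thus $f\in\Rec(\omega^{\omega^\omega})$.
\end{proof}

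The same argument tells us which infinite trees arise when regular derivations are closed under composition.
Let $\op{Tree}=\nu X.\,(1+1)\times(X\times X)$ be the type of infinite binary trees with Boolean labels.
Cut-free unary proofs of $1\vdash\op{Tree}$ denote only regular trees, since each subtree is denoted by a node.

\begin{cor}\label{cor:trees}
A tree is denoted by a unary proof of $1\vdash\op{Tree}$ iff the label of a node is a multiply recursive function of its address.
\end{cor}
\begin{proof}
Number the addresses so that the root is $1$ and the children of $n$ are $2n$ and $2n+1$.
A multiply recursive labelling gives a coalgebra on $\Nat$ that lies in $\E_0$, and we unfold it from $1$.
Conversely, to read the label at depth $d$ we run the machine, choosing the premises of $(\times R)$ according to the address.
There are no left steps and at most $d+1$ steps $(\nu R)$, and every other single step is stalling. We conclude as above.
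\end{proof}

\section{Explicit schemes with parameters}\label{sect:explicit}

In this section we prove Theorem~\ref{thm:main}(\ref{main:2}).
The class $\E$ contains the bijection between $\Nat\times D$ and $\N D$.
So, by the previous section, definitions in $\E$ can freely use parameters, primitive recursive functions and tests, iteration, stream lookup $z(n)$, and abstraction $\lambda n.e$ over a number to form a stream.

\subsection{Well-founded trees as clocks}

Let $\T=\mu X.\,1+\Str(X)$ be the type of countably branching well-founded trees, with constructors $\leaf$ and $\node$.
The child $t[b]$ is $z(b)$ if $t=\node(z)$, and $\leaf$ if $t=\leaf$.
This operation is in $\E$, since the inverse of $\op{in}$ is a fold.

Fix a primitive recursive well-order, and identify its elements with their codes.
By recursion on $a$, define $\Acc(a)\subseteq\sem\T$ as follows:
\[ t\in\Acc(a)\quad\text{iff}\quad\text{for all $b<a$, $t$ is not a leaf and $t[b]\in\Acc(b)$.} \]
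Note that $b\le a$ implies $\Acc(a)\subseteq\Acc(b)$, and that $\leaf\in\Acc(a)$ iff $a$ is the least element.

\begin{lem}\label{lem:clock}
For each primitive recursive $o\colon\mathbb N^2\to\alpha$ there is a function in $\E$ that maps $(n,t)$ to $\ell_o(n)$ whenever $t\in\Acc(\alpha)$.
\end{lem}
\begin{proof}
By a fold with parameter $n$, define $R(n,t)\in\sem{\Str(\Nat)}$ by $R(n,\leaf)(i)=i$ and
\[ R(n,\node(z))(i)=\begin{cases}R(n,z(o(n,i+1)))(i+1)&\text{if }o(n,i+1)<o(n,i),\\ i&\text{otherwise.}\end{cases} \]
By induction on $o(n,i)$, if $t\in\Acc(o(n,i))$ then $R(n,t)(i)$ is the least $j\ge i$ with $o(n,j+1)\ge o(n,j)$.
So $R(n,t)(0)$ is as required.
\end{proof}

Hence, to define all functions in $\Rec(\lambda)$, it suffices to define one tree in $\Acc(\alpha)$ for each $\alpha<\lambda$.

\begin{prop}\label{prop:explicit-lower}
$\Rec(\varphi_\omega(0))\subseteq\E$.
\end{prop}
\begin{proof}
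For $a\le c$, let $c-a$ be the $d$ with $a+d=c$. Children whose index is not a notation are set to $\leaf$.
By a fold with parameters $a$ and $s$, define $\op{add}(a,s,\leaf)=s$ and
\[ \op{add}(a,s,\node(z))=\node\bigl(\lambda c.\ \text{if $c<a$ then $s[c]$ else }\op{add}(a,s,z(c-a))\bigr). \]
By induction on $b$, if $s\in\Acc(a)$ and $t\in\Acc(b)$ then $\op{add}(a,s,t)\in\Acc(a+b)$.

By induction on $k$, we now define $V_k\colon\T\to\T$ in $\E$ mapping $\Acc(b)$ into $\Acc(\varphi_k(b))$ for all $b$.
It is the fold $V_k(t)=\node(\lambda c.\,W_k(c,y))$, where $y=\lambda d.\,V_k(z(d))$ if $t=\node(z)$, and $y=\lambda d.\,\leaf$ if $t=\leaf$.
The tree $W_k(c,y)$ is as follows.
\begin{itemize}
\item $W_0(0,y)=\leaf$. For $c>0$, take $d,m$ with $\omega^d\le c<\omega^d\cdot m$. Then $W_0(c,y)$ is the result of applying $\op{add}(\omega^d,y(d),-)$ to $\leaf$ $m$ times.
\item If $c<\varphi_{k+1}(0)$, take $m$ with $c<\varphi_k^m(0)$, and let $W_{k+1}(c,y)=V_k^m(\leaf)$.
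\item Otherwise take $d,m$ with $\varphi_{k+1}(d)\le c<\varphi_k^m(\varphi_{k+1}(d)+1)$, and let $W_{k+1}(c,y)=V_k^m(\node(\lambda e.\,y(d)))$.
\end{itemize}
Suitable $d$ and $m$ are read off primitive recursively from the normal form of $c$.

We check the property by induction on $b$. Let $t\in\Acc(b)$ and $c<\varphi_k(b)$.
If a $d$ is chosen for $c$, then $d<b$, so $y(d)\in\Acc(\varphi_k(d))$ and $\node(\lambda e.\,y(d))\in\Acc(\varphi_k(d)+1)$.
In each case, the property of $\op{add}$ or of $V_{k-1}$ now gives $W_k(c,y)\in\Acc(c)$.
In particular $V_k(\leaf)\in\Acc(\varphi_k(0))$, and we conclude by Lemma~\ref{lem:clock}.
\end{proof}

\subsection{Totality by $\Pi^1_1$ induction}

The upper bound rests on the fact that being a value is a $\Pi^1_1$ property, whatever the alternation of $\mu$ and $\nu$ in the type.
Call $f\colon\sem A\to\sem B$ \emph{certified} if it is computed by a Turing functional which, provably in $\TI1$, maps values of type $A$ to values of type $B$.

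\begin{prop}\label{prop:certified}
Every function in $\E$ is certified.
\end{prop}
\begin{proof}
The basic maps, pairing and copairing only rearrange the first moves of tables, and composition is immediate. So we consider the two schemes with parameters.

For a functional $\Psi$, the table $F(\Psi)(y)$ is defined as in Section~\ref{sect:proofs}, and is computable from $y$ uniformly in an index of $\Psi$.
The following is provable in $\mathsf{ACA}_0$.
\begin{quote}
$(\dagger)$ Let $y$ be a value of type $F[D]$. Then $y|w$ is a value of type $D$ for each hole $w$. If all the $\Psi(y|w)$ are values of type $D'$, then $F(\Psi)(y)$ is a value of type $F[D']$.
\end{quote}
Indeed, a play through a hole is a fault iff its remainder is.
The plays avoiding the holes are the same for both tables, and an infinite one has dominant types $G[D]$ and $G[D']$ for a single fixed point type $G$.

\emph{Fold.} Let $M=\mu X.F$ and let $\Phi$ certify $f\colon P\times F[C]\to C$.
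By the recursion theorem, take $\Psi$ with
\[ \Psi(p,x)=\Phi\bigl(p,F(\Psi(p,-))(x|0)\bigr). \]
We reason in $\TI1$. Let $p$ and $x$ be values.
Consider the tree of sequences $(w_1,\dots,w_m)$ in which each $w_j$ is a hole of $x|0w_1\cdots0w_{j-1}0$.
An infinite branch would be a play of $x$ with dominant type $M$, so the tree is well-founded and its Kleene--Brouwer order is a well-order.
The statement that $\Psi(p,x|0w_1\cdots0w_m)$ is a value of type $C$ is $\Pi^1_1$.
By $(\dagger)$ and the property of $\Phi$, it holds for a sequence if it holds for its children.
By transfinite induction, it holds for the empty sequence.

\emph{Unfold.} Let $Q=\nu X.F$ and let $\Phi$ certify $g\colon P\times C\to F[C]$.
Take $\Psi$ with
\[ \Psi(p,x)|0=F(\Psi(p,-))(\Phi(p,x)), \]
and with $\Psi(p,x)$ equal to $0$ on the words that do not begin with $0$.
Given values $p$ and $x$, put $x_{()}=x$, and $x_{(\vec w,w)}=\Phi(p,x_{\vec w})|w$ whenever $w$ is a hole of $\Phi(p,x_{\vec w})$.
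These tables are computable from $p$ and $x$, uniformly in $\vec w$.
By $(\dagger)$ and $\Pi^1_1$ induction on the length of $\vec w$, they are all values of type $C$.
By arithmetical induction on the length of $u$, the bit $\Psi(p,x_{\vec w})(u)$ is defined for all $\vec w$, and is $0$ unless $u$ is a play reaching a sum.
A play of $\Psi(p,x)$ that passes through infinitely many holes has dominant type $Q$.
Any other play either stops at $Q$ or ends with a play of some value $\Phi(p,x_{\vec w})$ that avoids the holes.
In neither case is it a fault, as in $(\dagger)$.

In both cases $\Psi$ satisfies the equation of the scheme, so it computes the intended function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{main:2})]
One direction is Proposition~\ref{prop:explicit-lower}.
For the other, let $\Phi$ certify $f$.
Provably in $\TI1$, the table of a numeral is a value, and a value of type $\Nat$ has a unique maximal play, which is finite.
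So the algorithm that follows this play in $\Phi(n)$ and returns $f(n)$ is provably total.
We conclude by Fact~\ref{fact}(2).
\end{proof}

\section{Regular proofs with contexts}\label{sect:contexts}

We finally prove Theorem~\ref{thm:main}(\ref{main:3}).
With several hypotheses, a regular proof can descend in one tree while it replaces other trees by the results of recursive calls.
An explicit fold would need a type of functions on trees to do the same.

\subsection{Clocks for path orders}

Fix a lexicographic path order, coded so that proper subterms have smaller codes.
The following program is the computational content of Buchholz's well-foundedness proof \cite{Buc95}.

\begin{lem}\label{lem:lpo}
For each $k$-ary symbol $f$ there is a regular proof denoting a function $B_f\colon\mathbb N^k\times\sem\T^k\to\sem\T$ such that $B_f(\vec s,\vec t)\in\Acc(f(\vec s))$ whenever $t_i\in\Acc(s_i)$ for all $i$.
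\end{lem}
\begin{proof}
We define the following functions simultaneously for all symbols $f$, writing $y:z$ for the stream with head $y$ and tail $z$:
\begin{align*}
B_f(\vec s,\vec t)&=\node(S_f(\vec s,\vec t,0)),\\
S_f(\vec s,\vec t,r)&=H_f(\vec s,\vec t,r,r+1):S_f(\vec s,\vec t,r+1),\\
L_{f,i}(\vec r,\vec t,y:z,\vec u,0)&=B_f(\vec r,\vec t,y,\vec u),\\
L_{f,i}(\vec r,\vec t,y:z,\vec u,e+1)&=L_{f,i}(\vec r,\vec t,z,\vec u,e),\\
H_f(\vec s,\vec t,r,0)&=\leaf.
\end{align*}
In $L_{f,i}$ the lists $\vec t$ and $\vec u$ have lengths $i-1$ and $k-i$.
The value of $H_f(\vec s,\vec t,r,m+1)$ is given by the first applicable case.
\begin{enumerate}
\item Unless $r$ and $\vec s$ are terms with $r<f(\vec s)$, it is $\leaf$.
\item If $r\le s_i$ for some $i$, it is $t_i$ for the least such $i$.
\item Otherwise $r=g(\vec r)$ with $r_j<f(\vec s)$ for all $j$. Let $u_j=H_f(\vec s,\vec t,r_j,m)$.
\begin{enumerate}
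\item If $g\prec f$, the value is $B_g(\vec r,\vec u)$.
\item If $g=f$, let $i$ be least with $r_i\ne s_i$. If $t_i=\leaf$ the value is $\leaf$. If $t_i=\node(z)$ it is $L_{f,i}(\vec r,t_1,\dots,t_{i-1},z,u_{i+1},\dots,u_k,r_i)$.
\end{enumerate}
\end{enumerate}

These equations describe a regular derivation.
Each function is a node whose hypotheses are its arguments.
Patterns are matched by left rules, constructors are right rules, and a call is an instance of (str) followed by an edge to the node called.
Each $u_j$, and each number or test computed from numbers, is introduced by a cut whose right premise continues the computation.
The numerical computations are primitive recursive, and have their own proofs by Lemma~\ref{lem:simulate}.

We check the trace condition.
The subscript $f$ never increases along a path, so it is eventually constant.
Suppose that the path visits $B_f$ infinitely often, and let $i$ be the least index used infinitely often in case (3b).
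From some point on, between two visits, the $i$-th tree is either passed on unchanged or taken to one of its children by left rules.
The latter happens infinitely often, which gives a left trace with dominant type $\T$.
Any other infinite path eventually stays in one of the numerical proofs, or in one of the loops on $S_f$, $H_f$ and $L_{f,i}$.
The first loop has a right trace with dominant type $\Str(\T)$, and the other two have a left trace on their last argument with dominant type $\Nat$.

So the equations have a solution, by Proposition~\ref{prop:solution}.
We prove the statement by induction on $f(\vec s)$ in the path order.
It suffices to show, by a side induction on $m$, that $H_f(\vec s,\vec t,r,m)\in\Acc(r)$ for all $r<f(\vec s)$ with code less than $m$.
In case (2) this holds since $\Acc(s_i)\subseteq\Acc(r)$.
In case (3), the side hypothesis gives $u_j\in\Acc(r_j)$, and the main hypothesis for $r$ settles (3a).
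In (3b) we have $r_i<s_i$, so $t_i$ is not a leaf and $t_i[r_i]\in\Acc(r_i)$.
The value is $B_f(\vec r,t_1,\dots,t_{i-1},t_i[r_i],u_{i+1},\dots,u_k)$, and the main hypothesis applies again.
\end{proof}

By induction on a term $\alpha$, using cuts, some tree in $\Acc(\alpha)$ is denoted by a regular proof.
By Lemmas~\ref{lem:clock} and~\ref{lem:simulate}, every function in $\Rec(\svo)$ is therefore denoted by a regular proof.

\subsection{Totality by $\Pi^1_2$ induction}

The proof of Proposition~\ref{prop:solution} answers infinitely many $\Pi^1_1$ questions to build its path, so it does not give the bound we want.
We replace it by the choice of a single minimal counterexample, using a theorem on size-change termination.

A \emph{size-change system} \cite{LJB01} is a finite graph with a finite set of \emph{parameters} at each node.
Each edge has a set of \emph{arcs} from parameters of its source to parameters of its target, some of them \emph{strict}.
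The system is \emph{terminating} if every infinite path has a tail carrying a chain of arcs of which infinitely many are strict.
Assignments of elements of a well-order to the parameters at the two ends of an edge \emph{respect} the edge if they do not increase along arcs, and decrease along strict arcs.

\begin{fact}[Lee \cite{Lee09}; see also \cite{BL09}]\label{fact:lee}
In a terminating size-change system one can attach to each node an expression, built by $\min$ and $\max$ from finitely many lexicographically ordered tuples of parameters and constants, such that the value of the expression decreases whenever an edge is respected.
\end{fact}

Which tuple is selected, and whether it decreases, depends only on how the finitely many parameters compare.
For a fixed system, the conclusion is thus a finite case analysis on linear orders.

\begin{prop}\label{prop:pi12}
For each regular proof, $\TI2$ proves that it has no counterexample.
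\end{prop}
\begin{proof}
We turn the proof into a size-change system.
The parameters of a node $A_1,\dots,A_n\vdash B$ are the pairs $(j,M)$, with $M$ a closed $\mu$-subterm of $A_j$, and the closed $\nu$-subterms $Q$ of $B$.
There is an arc from $(j,M)$ to $(j',M)$ when hypothesis $j'$ continues hypothesis $j$. It is strict if $A_j=M$ and this hypothesis is unfolded.
There is an arc from $Q$ to $Q$ when the right trace continues. It is strict if $B=Q$ and it is unfolded.
By the definition of dominant type, the trace condition implies that this system is terminating.

We now reason in $\TI2$, and assign well-orders to the parameters of a counterexample $(\vec x,\pi)$.
Call a finite play a \emph{visit} to a type $D$ if it reaches $D$ and all the types on it have $D$ as a subterm.
\begin{itemize}
\item To $Q$ we assign the number of prefixes of $\pi$ that are visits to $Q$. It is finite, for otherwise $\pi$ would have dominant type $Q$ and would not be a fault.
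\item To $(j,M)$ we assign the set of plays of $x_j$ that are visits to $M$, ordered as follows.
Write a visit as $w_1\cdots w_m$, where the words $w_1\cdots w_l$, for $1\le l\le m$, enumerate those of its prefixes that are visits.
Compare the sequences $(w_1,\dots,w_m)$ in the Kleene--Brouwer order, with words ordered first by length and then lexicographically.
These sequences, with the empty one, form a tree. An infinite branch would be a fault of $x_j$, so we have a well-order.
\end{itemize}

Lemma~\ref{lem:step} is provable in $\mathsf{ACA}_0$. We claim that a counterexample and its successor respect their edge.
If a trace keeps its type, the assigned well-orders do not change.
If it makes a move $b$, then $w\mapsto bw$ maps the visits at the premise injectively to visits at the conclusion, and for hypotheses it preserves the order.
If the arc is strict, the empty play is a visit at the conclusion that is not in the image, and for hypotheses it is the greatest visit.
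Since countable well-orders are comparable, the claim follows.
By Fact~\ref{fact:lee}, each counterexample has a tuple of well-orders and constants, of length bounded by a fixed number, and its successor has a lexicographically smaller tuple.

It remains to show that, if there are counterexamples, one of them has a least tuple.
Any nonempty $\Sigma^1_2$ class of well-orders has a member of least order type.
Indeed, take a member $W$. The property that the initial segment of $W$ below $a$ is isomorphic to a member is $\Sigma^1_2$ in $a$.
If no $a$ has it, $W$ is least. Otherwise $\Pi^1_2$ induction along $W$ gives a least such $a$.

Being a counterexample is $\Pi^1_1$, the assigned well-orders are arithmetical in the counterexample, and comparisons between well-orders are witnessed by isomorphisms.
Hence the well-orders that occur as the $l$-th entry of the tuple of a counterexample whose earlier entries have given order types form a $\Sigma^1_2$ class.
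Minimising the entries one after another, a fixed finite number of times, we obtain a counterexample with a least tuple.
Its successor has a smaller one, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(\ref{main:3})]
One direction was shown after Lemma~\ref{lem:lpo}.
For the other, let $v$ be the root of a proof denoting $f$.
By Proposition~\ref{prop:pi12}, $\TI2$ proves that $\Phi_v(n)$ has no fault, for all $n$.
So the algorithm that follows the unique maximal play of $\Phi_v(n)$ and returns $f(n)$ is provably total, and $f\in\Rec(\svo)$ by Fact~\ref{fact}(3).
\end{proof}

Together with Fact~\ref{fact}(4), the theorem separates the three calculi.

\begin{cor}
Some function on $\mathbb N$ is denoted by a regular proof but is not in $\E$, and some function on $\mathbb N$ is in $\E$ but is denoted by no unary proof.
\end{cor}

\section{Related work}\label{sect:related}

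Dagnino \cite{Dag21} studies regular derivations independently of any syntax, and shows that the derivable judgements form a rational fixed point.
That analysis does not distinguish different derivations of a judgement, whereas here the derivation is the object of interest.
We do not address his question of whether corules can enforce trace conditions.

The unary calculus, its equivalence with the categorical operations and its cut elimination procedure are due to Santocanale and Fortier \cite{San02a,FS13}.
Fortier's thesis \cite{For14} takes up the problem of its expressive power and shows that it exceeds that of higher-order pushdown automata.
Theorem~\ref{thm:main}(\ref{main:1}) and Corollary~\ref{cor:trees} solve this problem for numerical functions and for binary trees.
Our pipelines are their multicuts, and the division of components into left and right ones is also theirs. Idle steps are Mints's repetition rule \cite{Min78}.
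What we add are the ranks and the construction in Lemma~\ref{lem:diag}.

For calculi with function types, the closest result is that of Curzi and Das \cite{CD25}, and Lemma~\ref{lem:step} follows the counterexample argument usual in that literature.
Kuperberg, Pinault and Pous \cite{KPP21} and Das \cite{Das20} compare cyclic proofs with G\"odel's System~T.
Das shows that, on natural numbers, cycles save exactly one type level.
The gap between $\varphi_\omega(0)$ and $\svo$ is a related phenomenon, and we show that no amount of coinductive data closes it.

Ben-Amram \cite{Ben02} proved that size-change terminating first-order programs on finite data compute the multiply recursive functions.
There the strength comes from nested calls on several arguments, which unary proofs do not have.
Hyvernat \cite{Hyv25} extends the size-change principle to mixed inductive and coinductive types.
Theorem~\ref{thm:main}(\ref{main:3}) is the counterpart of Ben-Amram's theorem for such types.

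Finally, the ordinals $\varphi_\omega(0)$ and $\svo$ are known to measure theories of inductive definitions with restricted induction \cite{AR10,RS19}.
Our clocks are obtained from the classical well-ordering proofs, and the ordinal analyses in Fact~\ref{fact} are used as they stand.

\section{Conclusion}\label{sect:conclu}

We have determined the numerical functions computed by three calculi of inductive and coinductive types without function types.
Their ordinals are $\omega^{\omega^\omega}$ for regular proofs with one hypothesis, $\varphi_\omega(0)$ for explicit schemes with parameters, and $\svo$ for regular proofs with contexts.
The upper bounds hold for all types, while the lower bounds use only very simple ones.
Thus, in these calculi, strength comes from the way hypotheses are managed, and deep alternation of fixed points adds nothing to it.

Two questions are left open.
The first is to characterise the definable functions at types with infinite inputs, such as streams and well-founded trees.
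The second is to find the ordinal of regular proofs that have contexts but no contraction, since the program in Lemma~\ref{lem:lpo} duplicates its trees.

\end{document}
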